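# A Torelli theorem for families of complete intersections in toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the family of complete intersections with given monomials is determined birationally by its monodromy, provided the monomials generate the lattice and the sum of the Newton polytopes has an interior lattice point.

This paper asks how much of a complete intersection $X_{f_1}\cap\ldots\cap X_{f_s}$ in a toric variety is remembered by its cohomology. By [BC] and [M], the Hodge structure is computed from the Cayley polynomial $F=y_1f_1+\cdots+y_sf_s$. In a projective space, such descriptions lead to generic Torelli theorems [Do], [Te1], [Ko], [V]. For the infinitesimal problem in the toric case see [Gi].

Toric varieties bring a new difficulty. One variety can have many presentations, in tori of different dimensions and with different numbers of equations. Our main result, Theorem 4.1, compares all of them. Once the monomials are fixed, the coefficients modulo rescaling form a torus $\mathbf S$. We show that two families over $\mathbf S$ are birational if and only if their transcendental local systems are isomorphic. We assume that the monomials generate the lattice and that the sum of the Newton polytopes has an interior lattice point. In the setting of [M] the second condition means $p_g>0$. No ampleness or degree bound is needed.

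The closest earlier work concerns multiple mirrors. Batyrev and Nill [BN] asked whether Calabi–Yau complete intersections with the *same* Cayley polynomial are birational. Li [Li] proved this under extra hypotheses, and Clarke [Cl] proved it in general. Proposition 2.1 extends their theorem beyond the reflexive case, and it uses their determinantal construction. The twisted cohomology in Section 3 is the Mellin transform by which [LS] and [GL] classify hypergeometric sheaves. In one variable, the function $\varphi_B$ below is familiar from [CG], and cancellation of parameters was realized by algebraic correspondences in [Te2].

Our theorem is about families. It falls short of a Torelli theorem for individual members, which is false with rational coefficients in this generality (Remark 4.4).

Section 1 describes the families by diagrams of vectors. In Section 2 we construct birational maps between families with related diagrams. Section 3 recovers the reduced diagram from the cohomology. Section 4 contains the main theorem and its consequences.

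**1. Families of complete intersections.** Let $M$ be a lattice of rank $d$ and $\mathbf T=\operatorname{Hom}(M,\mathbf C^*)$. Let $A_1,\dots,A_s\subset M$ be finite sets with at least two points each, and let $\Delta_j$ be the convex hull of $A_j$. We assume that

$$\text{the differences } m-m',\ \ m,m'\in A_j,\ \ j=1,\dots,s,\ \text{ generate } M.\tag{1}$$

This holds, for example, for the lattice points of ample divisors on a complete toric variety with at least one smooth fixed point. If the differences only generate a sublattice of finite index, then a finite group of translations acts on all our intersections, and the results apply to the quotients.

Write $A_j=\{m_i:i\in I_j\}$, $I=I_1\sqcup\ldots\sqcup I_s$, and
$$f_j=\sum_{i\in I_j}a_ix^{m_i},\qquad a\in(\mathbf C^*)^I.$$
By (1), the map $\mathbf Z^I\to M\oplus\mathbf Z^s$ sending $e_i$ to $(m_i,e_j)$ for $i\in I_j$ is onto. Let $L$ be its kernel, and put $\Lambda=\operatorname{Hom}(L,\mathbf Z)$ and $\mathbf S=\Lambda\otimes\mathbf C^*$. The coordinates of $\mathbf Z^I$ restrict to vectors $b_i\in\Lambda$, with $\sum_{i\in I_j}b_i=0$ for every $j$. The homomorphism
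$$\beta:(\mathbf C^*)^I\to\mathbf S,\qquad \beta(u)=\prod_i b_i\otimes u_i,$$
has kernel $\mathbf T\times(\mathbf C^*)^s$. So $\mathbf S$ is the space of coefficients modulo rescaling of the variables and the equations.

**Definition 1.1.** A *diagram* $B$ is a finite family $(b_i)_{i\in I}$ of vectors of $\Lambda$, with a partition of $I$ into *blocks* $I_1,\dots,I_s$ of size at least two, each with sum zero. We put
$$Z(B)=\Big\{u\in(\mathbf C^*)^I:\ \sum_{i\in I_j}u_i=0\text{ for all }j\Big\}\Big/(\mathbf C^*)^s,$$
where the $j$-th factor rescales the $j$-th block. The formula for $\beta$ defines a morphism $\pi:Z(B)\to\mathbf S$. The diagram is *dominant* if $\pi$ is.

Take for $u_i$ the terms $y_ja_ix^{m_i}$ of the Cayley polynomial. This identifies the intersection $\{f_1=\cdots=f_s=0\}\subset\mathbf T$ with the fiber of $\pi$ over $\beta(a)$. So dominance means that the general intersection is nonempty.

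For a real number $t$, let $\langle t\rangle$ be its representative modulo $\mathbf Z$ in $(0,1]$. For $\xi\in L_{\mathbf R}$ put
$$\varphi_B(\xi)=\sum_{i\in I}\langle b_i(\xi)\rangle-s.$$
The sum over each block is a positive integer, so $\varphi_B\ge0$.

**Definition 1.2.** A diagram is *tight* if $\varphi_B(\xi)=0$ for some $\xi$.

For such a $\xi$, the numbers $\lambda_i=\langle b_i(\xi)\rangle$ have sum 1 on each block. Hence $0<\lambda_i<1$. In particular no $b_i$ is zero, and the set $\{\varphi_B=0\}$ is open.

**Lemma 1.3.** *The diagram of $A_1,\dots,A_s$ is tight if and only if $\Delta_1+\cdots+\Delta_s$ has an interior lattice point.*

*Proof.* The interior points are the sums $\sum\lambda_im_i$ in which all $\lambda_i$ are positive and have sum 1 on each block. Since $\mathbf Z^I\to M\oplus\mathbf Z^s$ is onto, such a point lies in $M$ exactly when $\lambda\in\mathbf Z^I+L_{\mathbf R}$. This means that $\lambda_i=\langle b_i(\xi)\rangle$ for some $\xi\in L_{\mathbf R}$. $\square$

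**Remark 1.4.** Let $X$ be a general intersection of ample hypersurfaces in a complete simplicial toric variety, with $\dim X>0$. By Theorem 3.6 of [M], the holomorphic forms of top degree on $X$ are spanned by the residues attached to the interior lattice points of $\Delta_1+\cdots+\Delta_s$. Each of these residues is nowhere zero on $X\cap\mathbf T$. So in this case tightness means $p_g(X)>0$.

Let $B$ be dominant. Write $Z=Z(B)$, $m=\dim Z$, $r=\dim\mathbf S$ and $k=m-r$. Extend $\pi$ to a projective morphism $\bar\pi:\bar Z\to\mathbf S$, with $\bar Z$ smooth and $Z$ open and dense in $\bar Z$. Let $U\subset\mathbf S$ be a dense open set over which $\bar\pi$ is smooth. We shrink $U$ whenever convenient.

**Definition 1.5.** The *transcendental part* $\mathbb T(B)$ is the smallest rational subvariation of Hodge structure of $R^k\bar\pi_*\mathbf Q|_U$ that contains $H^{k,0}$.

It depends only on the birational class of $Z$ over $\mathbf S$. By semisimplicity, it is the sum of the simple subvariations with nonzero $(k,0)$-part.

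**2. Changing the Cayley polynomial.** The vectors $b_i$ encode the Cayley polynomial, and the blocks say how to split it into equations. We first change the blocks.

**Proposition 2.1.** *Let $B$ be a tight diagram with $s$ blocks. Let $I=I'_1\sqcup\ldots\sqcup I'_s$ be another partition into $s$ nonempty subsets with sum zero. Then it defines a tight diagram $B'$, and $Z(B)$ is birational to $Z(B')$ over $\mathbf S$.*

*Proof.* Choose $\xi$ and $\lambda_i$ as after Definition 1.2. The sum of the $\lambda_i$ over each $I'_l$ is a positive integer, and the total is $s$. So each of these sums is 1. Hence each $I'_l$ has at least two elements, and $B'$ is tight.

Consider the bipartite graph in which $j$ is joined to $l$ when $I_j\cap I'_l\ne\emptyset$. Let $J$ be a set of indices $j$, and let $J'$ be its set of neighbors. Then
$$\bigcup_{j\in J}I_j\subset\bigcup_{l\in J'}I'_l.$$
Summing the $\lambda_i$ gives $|J|\le|J'|$. Equality holds only if the two unions coincide, that is, only if $J$ and $J'$ form a union of connected components.

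Both $Z(B)$ and $Z(B')$ are products over the components, compatibly with the maps to the group $\mathbf S$. So we may assume that the graph is connected. By Hall's marriage theorem, we can renumber so that $I_j\cap I'_j\neq\emptyset$ for all $j$. Draw an arrow $j\to l$ when $j\ne l$ and $I_j\cap I'_l\neq\emptyset$. A nonempty proper set $J$ with no outgoing arrow would have $|J'|=|J|$, which is impossible. So this directed graph is strongly connected.

For $u\in\mathbf C^I$, let $D(u)$ be the $s\times s$ matrix with entries
$$D_{jl}=\sum_{i\in I_j\cap I'_l}u_i.$$
Let $\mathbf 1$ be the column of ones. The equations of $Z(B)$ are $D\mathbf 1=0$, and those of $Z(B')$ are $\mathbf 1^tD=0$.

Let $c_j(u)$ be the minor of $D$ obtained by deleting row and column $j$. On the vector space $V=\{u:D\mathbf 1=0\}$ the adjugate of $D$ is $\mathbf 1c^t$, so $c^tD=0$ there. Some $u\in V$ makes $D$ the Laplacian of our directed graph. By the matrix-tree theorem, $c_j(u)$ is then the number of spanning trees directed towards $j$. This is positive by strong connectedness. So the open set $Z^\circ\subset Z(B)$ on which all $c_j$ are nonzero is dense.

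Now put
$$W=\{u\in(\mathbf C^*)^I:\ D\mathbf 1=0,\ \ \mathbf 1^tD=0,\ \ \operatorname{rank}D=s-1\}/\mathbf C^*.$$
On $W$ the adjugate of $D$ is a nonzero multiple of $\mathbf 1\mathbf 1^t$. So the natural map $W\to Z(B)$ lands in $Z^\circ$. It is an isomorphism onto $Z^\circ$, and its inverse multiplies the $j$-th block of $u$ by $c_j(u)$. By symmetry, $W$ is also a dense open subset of $Z(B')$. Both embeddings commute with $\beta$. $\square$

Next we change the vectors. The *reduced part* $B^{\rm red}$ is the multiset left after deleting pairs $b,-b$ for as long as possible. Let $\varepsilon_B\in\mathbf S$ be the product of the points $b\otimes(-1)$, one for each deleted pair.

**Proposition 2.2.** *Let $B$ be tight. Then there is a tight diagram $B_0$ with vectors $B^{\rm red}$, and a birational map $Z(B_0)\dashrightarrow Z(B)$ covering the translation by $\varepsilon_B$.*

*Proof.* Suppose that $b_{i'}=-b_i$. Then $\lambda_i+\lambda_{i'}=1$. So if $i$ and $i'$ lie in one block, that block is $\{i,i'\}$. If they lie in different blocks $I_j$ and $I_l$, replace these by $\{i,i'\}$ and $(I_j\cup I_l)\setminus\{i,i'\}$. By Proposition 2.1, this preserves tightness and the birational class over $\mathbf S$.

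The factor of $Z(B)$ belonging to the block $\{i,i'\}$ is the single point $u_i/u_{i'}=-1$. Its contribution to $\pi$ is $b_i\otimes(-1)$. Deleting this block leaves a tight diagram, and we repeat. $\square$

**Corollary 2.3.** *If $B$ and $B'$ are tight and $B^{\rm red}=B'^{\rm red}$, then there is a birational map $Z(B)\dashrightarrow Z(B')$ covering the translation by $\varepsilon_B\varepsilon_{B'}$.*

*Proof.* The tight diagrams $B_0$ and $B'_0$ have the same vectors. They also have the same number of blocks, namely the minimum of $\sum_{b\in B^{\rm red}}\langle b(\xi)\rangle$. Apply Propositions 2.1 and 2.2, and note that $\varepsilon_B^2=1$. $\square$

**3. Twisted cohomology.** Let $\xi\in L_{\mathbf Q}$, and choose $N$ with $N\xi\in L$. The monomial $z^\xi$ is a function on the cover $\mathbf S_N\to\mathbf S$ given by the $N$-th power map. For a variety $Y$ over $\mathbf S$, let $H^*(Y,\xi)$ be the part of $H^*(Y\times_{\mathbf S}\mathbf S_N,\mathbf C)$ on which the covering group acts as it does on $z^\xi$. This is cohomology with coefficients in a rank one local system, and it inherits the Hodge and weight filtrations. We define $H^*(\mathbf S,\mathcal P,\xi)$ in the same way for a mixed Hodge module $\mathcal P$.

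We use Saito's theory of mixed Hodge modules [Sa], including the decomposition theorem. We write $IC(\mathbb W)$ for the intermediate extension to $\mathbf S$ of a variation or a local system $\mathbb W$ on $U$. We also use the generic vanishing theorem ([GL]; see [LMW] for complex coefficients):

*If $P$ is a perverse sheaf on a torus $\mathbf S$, then $H^i(\mathbf S,P\otimes\mathcal L)=0$ for all $i\ne0$ and all rank one local systems $\mathcal L$ in a nonempty Zariski open set.*

For such $\mathcal L$, the dimension of $H^0$ is the Euler characteristic $\chi(P)$. Hence $\chi(P)\ge0$.

We call $\xi\in L_{\mathbf Q}$ *generic* if no $b_i(\xi)$ is an integer and this vanishing holds for the finitely many simple perverse sheaves under discussion. For a tight diagram the generic points are dense in $L_{\mathbf R}$, because the rational points of any open set give a Zariski dense set of local systems.

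**Lemma 3.1.** *If no $b_i(\xi)$ is an integer, then $H^*(Z,\xi)$ is one-dimensional and lies in degree $m$. Its Hodge type is $(m-\varphi_B(\xi),\varphi_B(\xi))$.*

*Proof.* By the Künneth formula we may assume that there is one block. The substitution $u_i=v_i^N$ trivializes the local system. It replaces $Z$ by the torus part of the Fermat hypersurface $\sum v_i^N=0$. The character in question is that of $\prod v_i^{N\lambda_i}$, where $\lambda_i=\langle b_i(\xi)\rangle$.

This character is nontrivial on each coordinate group $\mu_N$. So it does not occur in the cohomology of any boundary stratum, and we may use the whole Fermat hypersurface. There its eigenspace is a line of type $(m-q,q)$ with $q=\sum\lambda_i-1$. It is spanned by the residue of
$$\frac{\prod v_i^{N\lambda_i-1}\,\Omega}{(\sum v_i^N)^{q+1}},$$
where $\Omega$ is the standard projective form (see [De, §7]). $\square$

The next result is the point where the interior lattice point enters the cohomology.

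**Proposition 3.2.** *Let $B$ be tight and dominant. Then the complex local system $\mathbb T(B)_{\mathbf C}$ has exactly one irreducible summand whose intermediate extension has nonzero Euler characteristic. It is the complexification of a rational subvariation $\mathbb V(B)$, and $\chi(IC(\mathbb V(B)))=1$. For generic $\xi$, the line $H^0(\mathbf S,IC(\mathbb V(B)),\xi)$ has Hodge type $(m-\varphi_B(\xi),\varphi_B(\xi))$.*

*Proof.* Let $\mathcal H^i$ be the cohomology modules of $\pi_*\mathbf Q_Z^H[m]$. For generic $\xi$, the perverse Leray spectral sequence has a single row. So
$$\chi(\mathcal H^i)=\dim H^{m+i}(Z,\xi).$$
By Lemma 3.1 and the nonnegativity of $\chi$, one simple constituent $\mathcal P$ of $\mathcal H^0$ has $\chi(\mathcal P)=1$ and occurs once. All other constituents of all the $\mathcal H^i$ have $\chi=0$, so their twisted cohomology vanishes for generic $\xi$. The long exact sequences then give an isomorphism respecting the filtrations,
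$$H^0(\mathbf S,\mathcal P,\xi)\cong H^m(Z,\xi).\tag{2}$$

We have to show that $\mathcal P$ has full support and comes from $\mathbb T(B)$. The decomposition theorem gives
$$\bar\pi_*\mathbf Q^H_{\bar Z}[m]\cong\bigoplus_\alpha\mathcal Q_\alpha[-i_\alpha]$$
with simple pure Hodge modules $\mathcal Q_\alpha$. The set $\{\varphi_B=0\}$ is open and nonempty. So it contains a generic $\xi$ which is also generic for all the $\mathcal Q_\alpha$.

For this $\xi$, Lemma 3.1 says that $H^m(Z,\xi)$ has type $(m,0)$. It is therefore spanned by a form that is holomorphic on every smooth compactification of $Z\times_{\mathbf S}\mathbf S_N$. Such a form has nonzero cohomology class on every dense open subset. Hence the restriction
$$F^mH^m(\bar Z,\xi)\to F^mH^m(\bar\pi^{-1}U,\xi)$$
is nonzero. So for some summand $\mathcal Q[-i]$ the map
$$F^mH^{-i}(\mathbf S,\mathcal Q,\xi)\to F^mH^{-i}(U,\mathcal Q,\xi)$$
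is nonzero.

Since the source is nonzero and $\xi$ is generic, $i=0$ and $\chi(\mathcal Q)>0$. Since the target is nonzero, $\mathcal Q=IC(\mathbb V)$ for a simple subvariation $\mathbb V\subset R^k\bar\pi_*\mathbf Q|_U$. Moreover $F^{m-r}\mathbb V\ne0$, because the Hodge filtration on the target is computed by a logarithmic de Rham complex with forms of degree at most $r$. As $m-r=k$, this shows that $\mathbb V\subset\mathbb T(B)$.

On a general fiber, the kernel of $H^k(\bar Z_z)\to H^k(Z_z)$ is a Hodge substructure with no $(k,0)$-part. So $\mathbb T(B)$ embeds in $R^k\pi_*\mathbf Q|_U$. The simple summands of $IC(\mathbb T(B))$, with their multiplicities, are thus among the constituents of $\mathcal H^0$. It follows that $IC(\mathbb V)=\mathcal P$ and that all the other summands have $\chi=0$.

Finally, the rational local system underlying a simple polarizable variation is semisimple and isotypic. So the irreducible summands of $\mathbb V_{\mathbf C}$ are conjugate under $\operatorname{Aut}(\mathbf C)$, and their intermediate extensions have equal Euler characteristics. These add up to 1, so $\mathbb V_{\mathbf C}$ is irreducible. The statement about Hodge types follows from (2) and Lemma 3.1. $\square$

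**Lemma 3.3.** *Let $B$ and $B'$ be tight diagrams in $\Lambda$. If $\varphi_B-\varphi_{B'}$ is constant on the generic points, then $B^{\rm red}=B'^{\rm red}$.*

*Proof.* Both functions are locally constant away from the hyperplanes where some $b_i(\xi)$ or $b'_i(\xi)$ is an integer. So their difference is constant almost everywhere on $L_{\mathbf R}/L$.

For $b\ne0$, let $n_B(b)$ be the multiplicity of $b$ in $B$ minus that of $-b$. Put $n=n_B-n_{B'}$. We have the Fourier expansion
$$\langle t\rangle=\frac12-\sum_{e\ne0}\frac{\exp(2\pi\sqrt{-1}\,et)}{2\pi\sqrt{-1}\,e}.$$
The Fourier coefficient of $\varphi_B-\varphi_{B'}$ at a nonzero $c\in\Lambda$ vanishes, so
$$\sum_{e\ge1,\ c\in e\Lambda}\frac{n(c/e)}e=0.$$
Induction on the divisibility of $c$ gives $n(c)=0$. The function $n_B$ determines $B^{\rm red}$, and the lemma follows. $\square$

**Lemma 3.4.** *If $P$ is a perverse sheaf on $\mathbf S$ with $\chi(P)=1$, then $P$ is not isomorphic to its translate by any $t\ne1$.*

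*Proof.* Otherwise the constructible function $z\mapsto\chi(P_z)$ is invariant under $t$. Its stabilizer is a closed subgroup of $\mathbf S$, so it contains a nontrivial finite subgroup $G$. The number $\chi(P)$ is the integral of this function with respect to the Euler characteristic. Since $G$ acts freely, $|G|$ divides $\chi(P)=1$, a contradiction. $\square$

**4. The Torelli theorem.** We can now prove the main result.

**Theorem 4.1.** *Let $A_1,\dots,A_s\subset M$ and $A'_1,\dots,A'_{s'}\subset M'$ satisfy (1). In both cases, assume that the general intersection is nonempty and that the sum of the Newton polytopes has an interior lattice point. Let $Z\to\mathbf S$ and $Z'\to\mathbf S'$ be the two families, with transcendental parts $\mathbb T$ and $\mathbb T'$. For an isomorphism of varieties $g:\mathbf S\to\mathbf S'$, the following are equivalent:*

*(a) there is a birational map $Z\dashrightarrow Z'$ covering $g$;*

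*(b) $\mathbb T\cong g^*\mathbb T'$ as rational variations of Hodge structure on a dense Zariski open set;*

*(c) $\mathbb T_{\mathbf C}\cong g^*\mathbb T'_{\mathbf C}$ as local systems on a dense Zariski open set.*

*When they hold, $Z_z$ is birational to $Z'_{g(z)}$ for general $z$.*

*Proof.* Clearly (a) implies (b), and (b) implies (c). Assume (c). An isomorphism of tori as varieties is a group isomorphism followed by a translation. So we may assume that $\mathbf S=\mathbf S'$ and that $g$ is a translation.

The two diagrams $B$ and $B'$ are dominant, and they are tight by Lemma 1.3. Put $\mathbb V=\mathbb V(B)$ and $\mathbb V'=\mathbb V(B')$. Proposition 3.2 characterizes these summands topologically, so $\mathbb V_{\mathbf C}\cong g^*\mathbb V'_{\mathbf C}$.

The rational vector space of morphisms of local systems $\mathbb V\to g^*\mathbb V'$ is therefore one-dimensional. By the theorem of the fixed part it carries a Hodge structure, which must be a Tate structure. So $\mathbb V\cong g^*\mathbb V'(c)$ as variations, for some integer $c$.

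A translation lifts to $\mathbf S_N$ and commutes with the covering group, so it does not change twisted cohomology. Comparing the Hodge types in Proposition 3.2, we find that $\varphi_B-\varphi_{B'}$ is constant on the generic points. Lemma 3.3 gives $B^{\rm red}=B'^{\rm red}$.

By Corollary 2.3, there is a birational map $Z\dashrightarrow Z'$ covering some translation $h$. It induces an isomorphism $\mathbb V\cong h^*\mathbb V'$. Hence $g^*IC(\mathbb V'_{\mathbf C})\cong h^*IC(\mathbb V'_{\mathbf C})$, and Lemma 3.4 shows that $g=h$. This proves (a). $\square$

The proof is constructive: the birational map is a composition of the maps of Section 2, which are given by explicit minors.

In the next corollary the projective families are defined over $\mathbf S$ by choosing a section of $\beta$. The variable cohomology $H_{var}$ is the cokernel of the restriction from the toric variety in the middle degree, as in [M].

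**Corollary 4.2.** *Let $X_z\subset\mathbf P$ and $X'_z\subset\mathbf P'$, $z\in\mathbf S$, be the families of all intersections of ample hypersurfaces of given degrees in two complete simplicial toric varieties. Assume that both satisfy (1), have positive dimension and have $p_g>0$. If $H_{var}(X_z)$ and $H_{var}(X'_z)$ form isomorphic rational variations of Hodge structure, then $X_z$ and $X'_z$ are birational for general $z$. If they are also smooth with ample canonical classes, then they are isomorphic.*

*Proof.* The diagrams are tight by Remark 1.4. The holomorphic forms lie in the variable cohomology, so the isomorphism identifies the transcendental parts. Apply Theorem 4.1. The last statement follows from the birational invariance of the canonical ring. $\square$

For Calabi–Yau families one usually computes a single period. Suppose that each $A_j$ contains the origin, with index $o_j$, and that the origin is interior to $\Delta_1+\cdots+\Delta_s$. This is the case for nef-partitions. The *principal period* is the series
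$$\varpi(z)=\sum_l\ \prod_{j=1}^s\frac{(-1)^{l_{o_j}}\,(-l_{o_j})!}{\prod_{i\in I_j\setminus\{o_j\}}l_i!}\ z^l,$$
summed over the $l\in L$ with $l_i\ge0$ for all $i\notin\{o_1,\dots,o_s\}$. Section 2 gives a version of the theorem for it.

**Corollary 4.3.** *Two such families over $\mathbf S$ that satisfy (1) and have the same principal period are birational over $\mathbf S$.*

*Proof.* The exponents of $\varpi$ are the lattice points of a cone. Since the origin is an interior point, this cone has full dimension. Choose a lattice point $l$ in its interior at which distinct vectors among the $\pm b_i$ and $\pm b'_i$ take distinct values. Then $b_{o_j}(l)<0$, and the other $b_i(l)$ are positive. The same holds for $B'$.

Compare the absolute values of the coefficients of $z^{\nu l}$. With $n$ as in Lemma 3.3, we get
$$\prod_{b\,:\,b(l)>0}\big((\nu\, b(l))!\big)^{n(b)}=1\qquad\text{for all }\nu\ge1.$$
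Suppose that some exponent is nonzero, and take the corresponding $b$ with $b(l)$ largest. For large $\nu$, the prime number theorem gives a prime that divides $(\nu\,b(l))!$ and none of the smaller factorials. This is a contradiction, so $B^{\rm red}=B'^{\rm red}$.

Comparing the signs of the coefficients gives $\prod_jb_{o_j}\otimes(-1)=\prod_jb'_{o_j}\otimes(-1)$. Each deleted pair contains exactly one vector that is negative at $l$. The negative vectors that are not deleted are the same in both diagrams. So $\varepsilon_B=\varepsilon_{B'}$, and Corollary 2.3 applies. $\square$

**Remark 4.4.** In Theorem 4.1 one cannot allow $g$ to be an arbitrary birational map. The diagram $(-3,1,1,1)$ gives the elliptic curves
$$t(u_1+u_2+u_3)^3=27u_1u_2u_3,\qquad j=\frac{27(9-8t)^3}{t^3(1-t)}.$$
The curves with parameters $t$ and $1-t$ are 3-isogenous. So (b) holds for $g(t)=1-t$, while the $j$-invariants show that (a) fails. In particular, the rational Hodge structure of a single very general member does not determine that member.
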